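\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\pd}{\partial}
\newcommand{\Sch}{\mathrm{Sch}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Integrability on elliptic branched coverings:\\ a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
A short proof is given of Shramchenko's theorem that the nonlinear system attached
to a space of elliptic coverings is the compatibility condition of a linear system
built from the elliptic $r$-matrix. The curvature of the linear system is found in
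closed form from a single residue. The link with the elliptic Schlesinger system,
including the formula for the tau-function, is read off from one auxiliary function.
The tools are Liouville's theorem, the residue theorem and the quasi-periodicity of
theta functions.

\section{Introduction}

A nonlinear equation is commonly called integrable if it expresses the compatibility
of a linear system containing a spectral parameter. For the Ernst equation
\[
((x-y)G_xG^{-1})_y+((x-y)G_yG^{-1})_x=0
\]
such a system was found by Belinskii and Zakharov \cite{BZ} and by Maison
\cite{Maison}. Its spectral parameter lives on a two-sheeted covering of the sphere
whose branch points are the independent variables $x$ and $y$. Burtsev, Zakharov and
Mikhailov \cite{BZM} made variable spectral parameters the basis of a general scheme;
see \cite{KSWY} for a recent gauge-theoretic approach. Kokotov and Korotkin \cite{KK}
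realized the scheme on rational coverings of any degree and also considered coverings
of genus $g\ge2$. The case of genus one was worked out by Shramchenko \cite{S}; an
outline appeared in \cite{KKS}.

Let $\cL$ be an $N$-sheeted covering of the $\la$-sphere of genus one, with simple
ramification points $P_1,\dots,P_{2N}$ over $\la_1,\dots,\la_{2N}$. Let $\nu$ be its
Abel map and $\g_m=\nu(P_m)$. We regard the elliptic $r$-matrix as a linear operator
$R(\g)$ on $sl(K,\C)$, $K\ge2$. The linear system of \cite{S} is
\begin{equation}\label{lin}
\frac{d\Psi}{d\la_m}=U_m\Psi,\qquad U_m(P)=R(\nu(P)-\g_m)J_m,\qquad m=1,\dots,2N,
\end{equation}
where $J_m\in sl(K,\C)$ depends on the branch points only. The main result of
\cite{S} says that (\ref{lin}) is compatible if and only if, for all $m\ne n$,
\begin{equation}\label{sys}
\frac{\pd J_m}{\pd\la_n}=-\al_n\rho'(\g_m-\g_n)J_m-\al_mR'(\g_m-\g_n)J_n
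-\big[J_m,\,R(\g_m-\g_n)J_n\big].
\end{equation}
Here $\rho=\theta_1'/\theta_1$, and the coefficients $\al_m$ are defined in
(\ref{exp}). The same paper attaches a tau-function to (\ref{sys}), produces solutions
from Takasaki's elliptic Schlesinger system \cite{T}, and compares the tau-functions
of the two systems. We prove all these statements, for every $N$ and $K$.

The proof in \cite{S}, the only one we know, works on a torus whose modulus $\mu$
moves with the branch points. The $r$-matrix is differentiated in both $\g$ and $\mu$,
with the help of Rauch's formulas \cite{Rauch}. The resulting terms lack the required
periodicity, so one has to check that their sum has it. The stability of a vector
bundle then reduces the problem to the absence of poles, and the computation of these
poles is left to the reader. The link with the Schlesinger system is a separate
calculation in components, resting on four theta-function identities.

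We keep from \cite{S} the principle that a function with the right periodicity and no
poles must vanish. Two observations remove the calculations around it.
\begin{enumerate}
\item Along the cycles of $\cL$ the matrices $U_m$ are conjugated by \emph{constant}
matrices. If we differentiate on the covering, the periodicity of the curvature is
therefore automatic. In the parameter $\sqrt{\la-\la_m}$ each of its three terms has a
simple pole that can be read off, and the residues add up to (\ref{sys}). The
$r$-matrix is never differentiated in $\mu$.
\item Both assertions about the Schlesinger system are properties of one function $V$,
defined in (\ref{V}). Its partial fraction expansion is the linear system (\ref{lin}).
The residue theorem for $\tr(AV)$, where $A$ is the Schlesinger connection, is the
formula for the tau-function.
\end{enumerate}
No theory of stable bundles, heat equation or addition formula is needed, and the
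Rauch formulas that we use are derived on the way.

The theorems are due to \cite{S}, and the individual tools are classical. Deducing the
periodicity of a derivative from the constancy of monodromy is the basic device of
isomonodromy theory \cite{JMU}. Kokotov and Korotkin \cite{KK} combine it with
expansions in $\sqrt{\la-\la_m}$, for instance in their solution of the genus zero
systems by a Riemann--Hilbert problem, and our first observation adapts their argument.
Lemma \ref{pf} is the usual characterization of the elliptic $r$-matrix of Belavin
\cite{Belavin}; compare \cite{T,KMS}. The proof of Theorem \ref{abel} is a shortened
form of the one in \cite{S}.

Section \ref{sec2} treats the Abel map, proves the main theorem and introduces the
tau-function. Section \ref{sec3} deals with the Schlesinger system.

\section{The compatibility condition on elliptic coverings}\label{sec2}

\subsection{Dependence of the Abel map on the branch points}

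The branch points are finite and distinct. They vary in a small polydisc, while the
monodromy of the covering and a canonical basis of cycles $(a,b)$ stay fixed. The local
parameter is $x_m=\sqrt{\la-\la_m}$ near $P_m$, it is $1/\la$ near the points over
infinity, and it is $\la$ up to a constant elsewhere. Let $\mathbf v$ be the
holomorphic differential with $\oint_a\mathbf v=1$, let $\infty^{(0)}$ be a point over
infinity, and put
\[
\mu=\oint_b\mathbf v,\qquad \nu(P)=\int_{\infty^{(0)}}^P\mathbf v .
\]
As is standard, $\mu$ is holomorphic in the branch points, and $\nu$ is jointly
holomorphic in the local parameter and the branch points. The map $\nu$ identifies the
universal covering of $\cL$ with $\C$. Continuation along $a$ and $b$ adds $1$ and
$\mu$ to $\nu$. We fix a lift of every marked point, and a prime always denotes the
derivative in the coordinate of this plane $\C$. Near $P_m$,
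\begin{equation}\label{exp}
\nu=\g_m+v_mx_m+O(x_m^2),\qquad v_m\neq0,\qquad \al_m:=\tfrac12v_m^2 .
\end{equation}

We write $D_n$ for the derivative $d/d\la_n$ of (\ref{lin}), taken with $\la$ and the
other branch points fixed. For quantities that depend on the branch points only we
write $\pd_n$. The following three rules are immediate from the definition.
\begin{itemize}
\item[(a)] $D_n$ commutes with continuation along $a$ and $b$, because this
continuation changes neither $\la$ nor the branch points.
\item[(b)] Near any point other than $P_n$, the local parameter is annihilated by
$D_n$. Hence $D_n$ differentiates Laurent series in that parameter coefficient by
coefficient. In particular, it creates no pole there.
\item[(c)] Near $P_n$ we have $D_nx_n=-1/(2x_n)$. Hence, for a function $f$ holomorphic
at $P_n$,
\[
D_nf=-\frac{v_nf'(\g_n)}{2x_n}+O(1)=-\frac{\al_nf'(\g_n)}{\nu-\g_n}+O(1).
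\]
\end{itemize}

The theta function
$\theta[s,t](\g)=\sum_{k\in\Z}e^{\pi i\mu(k+s)^2+2\pi i(k+s)(\g+t)}$ satisfies
\begin{equation}\label{theta}
\theta[s,t](\g+1)=e^{2\pi is}\,\theta[s,t](\g),\qquad
\theta[s,t](\g+\mu)=e^{-\pi i\mu-2\pi i(\g+t)}\,\theta[s,t](\g).
\end{equation}
The function $\theta_1=-\theta[\frac12,\frac12]$ is odd, and its zeros are simple and
form the lattice $\Z+\mu\Z$. So $\rho=\theta_1'/\theta_1$ is odd, has simple poles of
residue $1$ on the lattice, and satisfies $\rho(\g+1)=\rho(\g)$ and
$\rho(\g+\mu)=\rho(\g)-2\pi i$. Put
\begin{equation}\label{xi}
\xi_n(\g)=-\al_n\big[\rho(\g-\g_n)+\rho(\g_n)\big].
\end{equation}
This function has period $1$, gains $2\pi i\al_n$ under $\g\mapsto\g+\mu$, has residue
$-\al_n$ at $\g_n$, and vanishes at $0$.

\begin{theorem}\label{abel}
The Abel map and the modulus satisfy
\[
D_n\nu=\xi_n(\nu),\qquad \pd_n\mu=2\pi i\al_n,\qquad
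\frac{\pd\nu}{\pd\la}=-\sum_{n=1}^{2N}\xi_n(\nu).
\]
\end{theorem}

\noindent\textit{Proof.}
Consider $f=D_n\nu-\xi_n(\nu)$ as a function of $\nu$. By (a) it has period $1$ and
gains the constant $\pd_n\mu-2\pi i\al_n$ under the shift by $\mu$. By (b) and (c) it
has no poles. So $f'$ is an entire elliptic function and $f$ is affine. Having period
$1$, it is constant. It vanishes at $\infty^{(0)}$ by (b), since
$\nu(\infty^{(0)})=0$ identically. This gives the first two formulas. The third holds
because adding one constant to $\la$ and to all the $\la_n$ does not change $\nu$.
\hfill$\Box$

\medskip
Let $Q$ be either a ramification point $P_m$ with $m\ne n$, or an unramified point with
constant projection. Write $\nu=z+vx+O(x^2)$ in the local parameter $x$ centred at $Q$.
By (b), the coefficients of $x^0$ and $x^1$ in $D_n\nu=\xi_n(\nu)$ give
\begin{equation}\label{jet}
\pd_nz=\xi_n(z),\qquad \pd_n\log v=\xi_n'(z).
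\end{equation}
In particular,
\begin{equation}\label{vm}
\pd_n\log v_m=-\al_n\rho'(\g_m-\g_n),\qquad m\neq n .
\end{equation}

\subsection{The linear system and its curvature}

Let $\epsilon=e^{2\pi i/K}$, let $F=\mathrm{diag}(1,\epsilon,\dots,\epsilon^{K-1})$,
and let $H$ be the cyclic permutation matrix with $HF=\epsilon FH$. The matrices
$\sigma_{pq}=H^pF^q$, where $0\le p,q<K$ and $(p,q)\ne(0,0)$, form a basis of
$sl(K,\C)$, and
\begin{equation}\label{sigma}
F^{-1}\sigma_{pq}F=\epsilon^p\sigma_{pq},\qquad
H\sigma_{pq}H^{-1}=\epsilon^q\sigma_{pq}.
\end{equation}
Put $\theta_{pq}=\theta[\frac pK-\frac12,\frac12-\frac qK]$, so that
$\theta_{00}=-\theta_1$, and define the operator $R(\g)$ on $sl(K,\C)$ by
\[
R(\g)\sigma_{pq}=w_{pq}(\g)\,\sigma_{pq},\qquad
w_{pq}(\g)=\frac{\theta_{pq}(\g)\,\theta_{00}'(0)}{\theta_{pq}(0)\,\theta_{00}(\g)} .
\]
In the tensor notation of \cite{S}, $R(\g)X=\tr_2\big(r(\g)(I\otimes X)\big)$. Here
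$r=\sum w_{pq}\,\sigma_{pq}\otimes\sigma^{pq}$, and $\sigma^{pq}$ is the dual basis
with respect to the trace form.

Call a meromorphic function $f:\C\to sl(K,\C)$ \emph{twisted} if
\begin{equation}\label{tw}
f(\g+1)=F^{-1}f(\g)F,\qquad f(\g+\mu)=Hf(\g)H^{-1}.
\end{equation}
The commutator of two twisted functions is twisted. The trace of their product is
elliptic, so its residues add up to zero. By (\ref{theta}), the two shifts multiply
$w_{pq}$ by $\epsilon^p$ and $\epsilon^q$. Comparing with (\ref{sigma}), we see that
$R(\g-u)X$ is twisted for every $u\in\C$ and $X\in sl(K,\C)$. Modulo the lattice its
only pole is a simple pole at $u$ with residue $X$.

\begin{lemma}\label{pf}
Let $u_1,\dots,u_k$ be distinct modulo the lattice. Suppose that a twisted function $f$
has at most simple poles at these points and no other poles modulo the lattice. Then
$f(\g)=\sum_iR(\g-u_i)\res_{u_i}f$.
\end{lemma}

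\noindent\textit{Proof.}
The difference of the two sides is twisted and entire. It is bounded because $F$ and
$H$ are unitary, so it is a constant matrix. This matrix commutes with $F$ and $H$ and
is therefore scalar. It is traceless, so it is zero.
\hfill$\Box$

\medskip
The system (\ref{lin}) is compatible when its curvature
\[
\Omega_{mn}=D_nU_m-D_mU_n+[U_m,U_n]
\]
vanishes identically in $P$ for all $m\ne n$. Let $E_{mn}$ be the left side of
(\ref{sys}) minus its right side:
\[
E_{mn}=\pd_nJ_m+\al_n\rho'(\g_m-\g_n)J_m+\al_mR'(\g_m-\g_n)J_n
+\big[J_m,R(\g_m-\g_n)J_n\big].
\]
We can now state and prove the main theorem.

\begin{theorem}\label{main}
For arbitrary differentiable $sl(K,\C)$-valued functions $J_1,\dots,J_{2N}$ of the
branch points, and for $m\neq n$,
\begin{equation}\label{curv}
\Omega_{mn}=R(\nu-\g_m)E_{mn}-R(\nu-\g_n)E_{nm}.
\end{equation}
Consequently, the linear system (\ref{lin}) is compatible if and only if the matrices
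$J_m$ satisfy (\ref{sys}).
\end{theorem}

\noindent\textit{Proof.}
The functions $U_m$ and $U_n$ are twisted, and $F$ and $H$ are constant. So
$\Omega_{mn}$ is twisted by (a). By (b) it has no poles except at $P_m$ and $P_n$.

Near $P_m$ the function $U_n$ is holomorphic and $U_m=J_m/(v_mx_m)+O(1)$. Using (b) and
(\ref{vm}) in the first line below, and (c) in the second, we get modulo holomorphic
terms
\begin{align*}
D_nU_m&\equiv\frac1{x_m}\,\pd_n\Big(\frac{J_m}{v_m}\Big)
\equiv\frac{\pd_nJ_m+\al_n\rho'(\g_m-\g_n)J_m}{\nu-\g_m},\\
-D_mU_n&\equiv\frac{\al_mR'(\g_m-\g_n)J_n}{\nu-\g_m},\\
[U_m,U_n]&\equiv\frac{[J_m,R(\g_m-\g_n)J_n]}{\nu-\g_m}.
\end{align*}
Thus $\Omega_{mn}$ has at most a simple pole at $\g_m$, with residue $E_{mn}$. Since
$\Omega_{mn}=-\Omega_{nm}$, it has at most a simple pole at $\g_n$, with residue
$-E_{nm}$. Lemma \ref{pf} gives (\ref{curv}), and the right side of (\ref{curv})
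vanishes exactly when both residues do.
\hfill$\Box$

\subsection{The tau-function}

The tau-function of a solution of (\ref{sys}) is defined, up to a constant factor, by
\begin{equation}\label{tau}
\pd_m\log\tau=\frac{\tr J_m^2}{2\al_m}.
\end{equation}
To see that these equations are consistent, take $m\ne n$. By (\ref{vm}) and
(\ref{sys}),
\[
\pd_n\frac{\tr J_m^2}{2\al_m}
=\frac1{\al_m}\tr\Big(J_m\big(\pd_nJ_m+\al_n\rho'(\g_m-\g_n)J_m\big)\Big)
=-\tr\big(J_mU_n'(\g_m)\big).
\]
The last expression is symmetric in $m$ and $n$. Indeed, the elliptic function
$\tr(U_mU_n')$ has just two residues, $\tr(J_mU_n'(\g_m))$ and $-\tr(J_nU_m'(\g_n))$,
and their sum is zero.

\section{Solutions coming from the Schlesinger system}\label{sec3}

We first recall the elliptic Schlesinger system \cite{T}, in the notation of \cite{S}.
Define a second operator on $sl(K,\C)$ by
\[
Z(\g)\sigma_{pq}=\frac{w_{pq}(\g)}{2\pi i}
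\Big(\frac{\theta_{pq}'(\g)}{\theta_{pq}(\g)}
-\frac{\theta_{pq}'(0)}{\theta_{pq}(0)}\Big)\sigma_{pq}.
\]
It is holomorphic off the lattice and also at $\g=0$. For points $z_1,\dots,z_L$,
distinct modulo the lattice, and matrices $A_j\in sl(K,\C)$, put
\[
A(\g)=\sum_{j=1}^LR(\g-z_j)A_j,\qquad B(\g)=\sum_{j=1}^LZ(\g-z_j)A_j .
\]
Then $A$ is twisted. The function $B$ is holomorphic at each $z_j$ and at every point
not congruent to one of them. By (\ref{theta}), the shift by $\mu$ subtracts $2\pi i$
from $\theta_{pq}'/\theta_{pq}$, so
\begin{equation}\label{B}
B(\g+1)=F^{-1}B(\g)F,\qquad B(\g+\mu)=H\big(B(\g)-A(\g)\big)H^{-1}.
\end{equation}
The elliptic Schlesinger system is the compatibility condition of the equations
\begin{equation}\label{iso}
\Psi_\g\Psi^{-1}=A(\g),\qquad \Psi_{z_j}\Psi^{-1}=-R(\g-z_j)A_j,\qquad
\Psi_\mu\Psi^{-1}=B(\g).
\end{equation}
It reads
\begin{equation}\label{schl}
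\begin{gathered}
\frac{\pd A_i}{\pd z_j}=[A_i,R(z_i-z_j)A_j]\quad(j\ne i),\qquad
\frac{\pd A_i}{\pd z_i}=-\sum_{j\ne i}[A_i,R(z_i-z_j)A_j],\\
\frac{\pd A_i}{\pd\mu}=-[A_i,B(z_i)].
\end{gathered}
\end{equation}
Every derivative of $A_i$ is a commutator with $A_i$, so the numbers
$\Delta_i=\frac12\tr A_i^2$ are constants. The tau-function of (\ref{schl}) is defined
by
\begin{equation}\label{tauS}
\frac{\pd\log\tau_\Sch}{\pd z_j}=h_j:=\tfrac12\res_{z_j}\tr A^2,\qquad
\frac{\pd\log\tau_\Sch}{\pd\mu}=h_\mu:=\tfrac12\sum_{j=1}^L\tr\big(A_jB(z_j)\big).
\end{equation}

\noindent\textbf{Remark.}
This $h_\mu$ is the double sum used in \cite{S}. Integrating $\tr(AB)$ around a period
parallelogram that contains the $z_j$, we find from (\ref{B}) that
$h_\mu=\frac1{4\pi i}\int\tr A^2\,d\g$, the integral being taken along the lower side.
The integral printed next to the double sum in \cite{S} carries the factor
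$-\frac1{2\pi i}$, which should be corrected accordingly. We use only the sum.

\begin{theorem}\label{link}
Let $Q_1,\dots,Q_L$ be distinct unramified points of $\cL$ whose projections are finite
and independent of the branch points. Take a solution $\{A_j\}$ of (\ref{schl}) and a
corresponding invertible solution $\Psi$ of (\ref{iso}). Substitute $\g=\nu(P)$ and
$z_j=\nu(Q_j)$, and let $\mu$ be the modulus of $\cL$. Then:
\begin{enumerate}
\item $\Psi$ satisfies (\ref{lin}) with $J_m=-\al_mA(\g_m)$, and these matrices solve
(\ref{sys});
\item up to a constant factor,
\begin{equation}\label{tautau}
\tau=\tau_\Sch\prod_{j=1}^L\Big(\frac{\pd\nu}{\pd\la}(Q_j)\Big)^{\tr A_j^2/2}.
\end{equation}
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.}
The proof also covers a point $Q_j$ over infinity, if $\pd\nu/\pd\la$ is replaced there
by the derivative of $\nu$ in the local parameter $1/\la$.

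\medskip
\noindent\textit{Proof.}
Fix $m$ and consider
\begin{equation}\label{V}
V(\g)=\xi_m(\g)A(\g)+2\pi i\al_mB(\g).
\end{equation}
Under the shift by $\mu$ the first term gains $2\pi i\al_mA$ and, by (\ref{B}), the
second loses the same amount. So $V$ is twisted. Modulo the lattice it has at most
simple poles, located at $\g_m$ and at the $z_j$. The residue at $\g_m$ is
$-\al_mA(\g_m)=J_m$. The residue at $z_j$ is $\xi_m(z_j)A_j$, which equals
$(\pd_mz_j)A_j$ by (\ref{jet}).

\smallskip
\textit{Part 1.} The chain rule, (\ref{iso}) and Theorem \ref{abel} give the first
equality below, and Lemma \ref{pf} applied to $V$ gives the second:
\[
(D_m\Psi)\Psi^{-1}=V(\nu)-\sum_j(\pd_mz_j)\,R(\nu-z_j)A_j=R(\nu-\g_m)J_m .
\]
This is (\ref{lin}). Since $\Psi$ is invertible, the curvature vanishes, and Theorem
\ref{main} yields (\ref{sys}).

\smallskip
\textit{Part 2.} The function
\[
\tfrac12\tr(AV)=\xi_m\cdot\tfrac12\tr A^2+\pi i\al_m\tr(AB)
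\]
is elliptic. Its residue at $\g_m$ is $\frac12\tr(A(\g_m)J_m)=-\pd_m\log\tau$. Near
$z_j$ we have
\[
\tfrac12\tr A^2=\frac{\Delta_j}{(\g-z_j)^2}+\frac{h_j}{\g-z_j}+O(1),
\]
so the residue there is
$\Delta_j\xi_m'(z_j)+h_j\xi_m(z_j)+\pi i\al_m\tr(A_jB(z_j))$. The residues add up to
zero. By (\ref{jet}), (\ref{tauS}) and $\pd_m\mu=2\pi i\al_m$, this means that
\[
\pd_m\log\tau=\sum_j\Delta_j\,\pd_m\log\frac{\pd\nu}{\pd\la}(Q_j)
+\sum_jh_j\,\pd_mz_j+h_\mu\,\pd_m\mu .
\]
The last two terms make up $\pd_m\log\tau_\Sch$, and the $\Delta_j$ are constant.
Formula (\ref{tautau}) follows.
\hfill$\Box$

\end{document}
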